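\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\CY}[1]{\operatorname{C}_{\mathrm{Y}}(#1)}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Coxeter covers of the symmetric groups]{A Short Proof of the Structure Theorem for Coxeter Covers of the Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edges of a connected graph $T$ on $n$ vertices generate a group $\CY{T}$, defined by the local relations among the corresponding transpositions. Rowen, Teicher and Vishne proved that $\CY{T}$ is a semidirect product $S_n\ltimes A_{t,n}$, where $t$ is the rank of $\pi_1(T)$, and that $A_{t,n}$ is an explicit subgroup of $\pi_1(T)^n$ if $T\neq K_4$. We give short proofs of both statements, assuming only the Coxeter presentation of $S_n$.

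We also show that the exception is necessary: for $T=K_4$ the group $A_{t,n}$ embeds in no direct product of free groups.
\end{abstract}

\maketitle

\section{Introduction}

A set of transpositions in $S_n$ can be drawn as a graph $T$ on $n$ vertices, and it generates $S_n$ exactly when $T$ is connected. Sergiescu \cite{Serg} found defining relations for $S_n$ on these generators. Some of them involve at most three edges, and the others come from the cycles of $T$. Omitting the cycle relations leaves a cover $\CY{T}$ of the symmetric group. Such covers are generalized Coxeter groups in the sense of \cite{CST}, and they are used to compute fundamental groups of Galois covers of surfaces, as in \cite{ATV}.

The structure of $\CY{T}$ was determined by Rowen, Teicher and Vishne. Their main theorem \cite[Theorem 6.1]{RTV} states that $\CY{T}\cong S_n\ltimes A_{t,n}$, where $t$ is the rank of $\pi_1(T)$ and $A_{t,n}$ is given by generators and relations. A second theorem \cite[Theorem 5.7]{RTV} identifies $A_{t,n}$ with the kernel $F_{t,n}$ of the natural map $\pi_1(T)^n\to\Z^t$, unless $T$ is the complete graph $K_4$. We prove both theorems under their original hypotheses.

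The proof of the main theorem in \cite{RTV} works cycle by cycle. It attaches to each basic cycle $n$ auxiliary elements and a second embedding of $S_n$, and finds the action of $S_n$ by going through the possible positions of an edge relative to the cycle. The method was carried over to types $B$ and $D$ in \cite{AST}. The theorem is still quoted from \cite{RTV} in recent work \cite{CV}, and we know of no other proof.

Our proof makes no use of cycles. A spanning tree generates a copy of $S_n$, and the defining relations show directly that any other edge commutes with the permutations which fix its two ends. Its conjugates under $S_n$ are therefore indexed by ordered pairs of vertices, and they provide the generators of $A_{t,n}$ with the action already in place. Each relation then has to be checked for a single choice of indices, and for a suitable choice it is a defining relation of $\CY{T}$. This use of stabilizers and multiple transitivity is familiar from the theory of symmetric generation \cite{Curtis}. The resulting isomorphism is the one of \cite{RTV}.

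The second theorem is proved in \cite{RTV} by building $\pi_1(T)^n$ from $A_{t,n}$ in $t$ cyclic extensions, which requires a series of commutator identities. Other presentations of $F_{t,n}$ are known. An infinite one follows from Sinchuk's work \cite{Sin}, which rests on the central extensions of Rehmann \cite{Reh}, and finite ones are obtained in \cite{ABILM} together with bounds on Dehn functions; see also \cite{Lie} for these groups in the theory of surfaces. Here we enlarge $n$ instead. The natural map $A_{t,n}\to A_{t,n+t}$ is injective, and it factors through $\pi_1(T)^n$. The automorphisms used to prove injectivity are those of \cite[Proposition 5.8]{RTV}, but we need no relations among them. They are handled by choosing a spare index, as is customary for Steinberg groups \cite[\S5]{Mil}.

Section \ref{base} contains the definition of $\CY{T}$, and Section \ref{trees} treats subtrees. The groups $A_{t,n}$ and $F_{t,n}$ are compared in Section \ref{groups}, and the main theorem is proved in Section \ref{mainsec}. In Section \ref{appl} we draw the consequences for $\CY{T}$, and settle a question on $K_4$ which was left open in \cite{RTV}.

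\section{Graphs of transpositions}\label{base}

Throughout, $T$ is a connected graph on the vertices $1,\dots,n$, without loops or multiple edges. Permutations are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$.

\begin{defn}
The group $\CY{T}$ has the edges of $T$ as generators, and the following relations, in which $u,v,w$ are distinct edges:
\begin{align}
u^2&=1, \label{square}\\
[u,v]&=1 &&\text{if $u,v$ are disjoint,} \label{commute}\\
(uv)^3&=1 &&\text{if $u,v$ have a common vertex,} \label{braid}\\
[u,vwv]&=1 &&\text{if $u,v,w$ have a common vertex.} \label{fork}
\end{align}
\end{defn}

Transpositions satisfy these relations, so sending the edge $(a,b)$ to $(ab)$ defines a surjection $\phi\colon\CY{T}\to S_n$. Its kernel is denoted by $K(T)$.

The only outside result needed for the two theorems is the Coxeter presentation, due to Moore \cite{Moore}: $S_m$ is defined by generators $s_1,\dots,s_{m-1}$ and the relations $s_i^2=1$, $(s_is_{i+1})^3=1$, and $[s_i,s_j]=1$ for $|i-j|\geq2$.

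\section{Subgroups generated by subtrees}\label{trees}

Let $T_0\subseteq T$ be a subtree with vertex set $V$, and let $\sg{T_0}\leq\CY{T}$ be the subgroup generated by its edges. Then $\phi$ maps $\sg{T_0}$ onto $\Sym(V)$.

\begin{prop}\label{central}
Suppose $\phi$ is injective on $\sg{T_0}$, and identify $\sg{T_0}$ with $\Sym(V)$. Then every edge $x=(a,b)$ of $T$ which is not in $T_0$ centralizes $\Sym(V-\{a,b\})$.
\end{prop}
\begin{proof}
Join two points $c,d$ of $W=V-\{a,b\}$ if $x$ commutes with $(cd)$. It suffices to show that the resulting graph on $W$ is connected. Take the path in $T_0$ between any two points of $W$, and let $c,d$ be successive points of $W$ along it. As $T$ has no multiple edges, $a$ and $b$ are not adjacent in $T_0$. Hence the segment from $c$ to $d$ is either one edge $v$, disjoint from $x$, or two edges $v,w$ which meet at an end of $x$. In the first case $x$ commutes with $(cd)=v$ by \eqref{commute}, and in the second it commutes with $(cd)=vwv$ by \eqref{fork}.
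\end{proof}

The hypothesis always holds. This is a case of Sergiescu's theorem, but it also follows from the proposition itself.

\begin{cor}\label{tree}
The map $\phi$ is injective on $\sg{T_0}$ for every subtree $T_0$.
\end{cor}
\begin{proof}
We use induction on $m=|V|$, the case $m\leq2$ being clear. Label $V$ by $1,\dots,m$ so that $m$ is a leaf, and $x=(m-1,m)$ and $(m-2,m-1)$ are edges of $T_0$. By induction, the edges of $T_0$ other than $x$ generate a copy of $S_{m-1}$. For $i\leq m-2$ let $s_i$ be the element $(i\ i+1)$ of this copy. Then $(s_{m-2}x)^3=1$ by \eqref{braid}, and $x$ commutes with $s_1,\dots,s_{m-3}$ by Proposition \ref{central}. So the generators $s_1,\dots,s_{m-2},x$ of $\sg{T_0}$ satisfy the Coxeter relations, and $|\sg{T_0}|\leq m!$.
\end{proof}

\section{The groups $A_{t,n}$ and $F_{t,n}$}\label{groups}

Let $X$ be a set of $t\geq0$ letters, and let $\F_t$ be the free group on $X$. The two groups of this section are defined as in \cite{RTV}.

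\subsection{The group $A_{t,n}$}

\begin{defn}
The group $A_{t,n}$ has generators $x_{ij}$, for $x\in X$ and $1\leq i,j\leq n$, and relations
\begin{gather}
x_{ii}=1,\qquad x_{ij}x_{jk}=x_{ik}=x_{jk}x_{ij}, \label{chain}\\
[x_{ij},y_{kl}]=1\qquad\text{for distinct $i,j,k,l$.} \label{disjoint}
\end{gather}
\end{defn}

\begin{rem}\label{oneletter}
Elements $x_{ij}$ of a group satisfy \eqref{chain} if and only if $x_{ij}=p_ip_j^{-1}$ for some commuting elements $p_1,\dots,p_n$. In particular generators with the same letter commute, and \eqref{disjoint} is needed only for $x\neq y$.
\end{rem}
\begin{proof}
Given \eqref{chain}, we have $x_{ji}=x_{ij}^{-1}$, so the elements $p_i=x_{in}$ satisfy $p_ip_j^{-1}=x_{ij}=p_j^{-1}p_i$. The converse is clear.
\end{proof}

Call the pair $(t,n)$ \emph{admissible} if $n\geq5$, or $(t,n)=(2,4)$, or $t\leq1$. This property is preserved when $n$ increases.

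\begin{prop}\label{stable}
If $(t,n)$ is admissible, the natural map $A_{t,n}\to A_{t,n+1}$, $x_{ij}\mapsto x_{ij}$, is injective.
\end{prop}
\begin{proof}
Fix $z\in X$. Call an index $k\leq n$ \emph{spare} for the generator $x_{ij}$ if $k\notin\{i,j\}$ or if $x=z$, and set
$$\theta_z(x_{ij})=z_{nk}\,x_{ij}\,z_{nk}^{-1}\qquad\text{($k$ spare for $x_{ij}$).}$$
Another spare index $l$ gives the same element, because $z_{nl}=z_{nk}z_{kl}$ and $z_{kl}$ commutes with $x_{ij}$.

The generators in any one defining relation have a common spare index. This is clear if $t=1$, and also if $n\geq5$, since a relation has at most four indices. If $(t,n)=(2,4)$, only \eqref{disjoint} with $x\neq y$ is in doubt; but then $z$ is one of the two letters, say $y$, and $k$ is spare for both $x_{ij}$ and $y_{kl}$. Thus $\theta_z$ takes each relator to a conjugate of itself, and so defines an endomorphism of $A_{t,n}$, which fixes all the $z_{ij}$. In the same way $x_{ij}\mapsto z_{nk}^{-1}x_{ij}z_{nk}$ defines an endomorphism, which is inverse to $\theta_z$.

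Since $\F_t$ is free, we can form $B=\F_t\ltimes A_{t,n}$ with $zgz^{-1}=\theta_z(g)$ for $z\in X$ and $g\in A_{t,n}$. For each $z$, the elements
$$p_k(z)=z_{nk}^{-1}\,z\quad(k\leq n),\qquad p_{n+1}(z)=1$$
of $B$ commute with each other. Send the generator $z_{ij}$ of $A_{t,n+1}$ to $p_i(z)p_j(z)^{-1}$, which is just $z_{ij}$ when $i,j\leq n$. This respects \eqref{chain} by Remark \ref{oneletter}. The instances of \eqref{disjoint} which involve $n+1$ require $p_k(z)$ to commute with $x_{ij}$ for distinct $i,j,k\leq n$, and this is the definition of $\theta_z$. So the inclusion $A_{t,n}\hookrightarrow B$ factors through $A_{t,n+1}$.
\end{proof}

\subsection{The group $F_{t,n}$}

Write $x_i$ for the copy of $x\in X$ in the $i$th factor of the direct power $\F_t^n$, and let $\Z^t$ be the free Abelian group on $X$.

\begin{defn}
Let $\ab\colon\F_t^n\to\Z^t$ send every $x_i$ to $x$. Its kernel is denoted by $F_{t,n}$.
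\end{defn}

The elements $x_ix_j^{-1}$ satisfy \eqref{chain} and \eqref{disjoint}, so for all $t$ and $n$ there is a homomorphism
$$\mu\colon A_{t,n}\to\F_t^n,\qquad\mu(x_{ij})=x_ix_j^{-1}.$$

\begin{thm}\label{embed}
If $(t,n)$ is admissible, then $\mu$ is an isomorphism of $A_{t,n}$ onto $F_{t,n}$.
\end{thm}
\begin{proof}
Give each letter an index of its own, by choosing a bijection $\nu\colon X\to\{n+1,\dots,n+t\}$. For distinct $i,j\leq n$, the elements $x_{i,\nu(x)}$ and $y_{j,\nu(y)}$ of $A_{t,n+t}$ commute: by \eqref{disjoint} if $x\neq y$, and by Remark \ref{oneletter} if $x=y$. Hence there is a homomorphism
$$\lambda\colon\F_t^n\to A_{t,n+t},\qquad\lambda(x_i)=x_{i,\nu(x)}.$$
Now $\lambda\mu(x_{ij})=x_{i,\nu(x)}x_{\nu(x),j}=x_{ij}$, so $\lambda\mu$ is injective by $t$ applications of Proposition \ref{stable}. Therefore $\mu$ is injective.

The image $M$ of $\mu$ is clearly $F_{t,n}$ if $t\leq1$, so let $n\geq4$. For $k\notin\{i,j\}$, conjugation by $z_l^{\pm1}$ has the same effect on $x_ix_j^{-1}$ as conjugation by $(z_lz_k^{-1})^{\pm1}\in M$. So $M$ is normal. Passing to $\F_t^n/M$ identifies $x_1,\dots,x_n$ with a single generator $x$, and turns the defining relations $[x_i,y_j]=1$ ($i\neq j$) into $[x,y]=1$. The quotient map is thus $\ab$, and $M=F_{t,n}$.
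\end{proof}

\subsection{Action of $S_n$}

Permuting the indices preserves the relations of $A_{t,n}$. We can therefore form $S_n\ltimes A_{t,n}$, in which
\begin{equation}\label{act}
\s x_{ij}\s^{-1}=x_{\s i,\s j}\qquad(\s\in S_n).
\end{equation}
In the presence of this action, the relations of $A_{t,n}$ take a Coxeter form. (A similar translation is used in \cite[\S3]{Sin}.)

\begin{prop}\label{translate}
In a group containing $S_n$, let $x_{ij}$ $(x\in X)$ be elements satisfying \eqref{act} and $x_{ii}=1$. Put $x^{ij}=(ij)x_{ij}$ for $i\neq j$. For each letter $x$, the relations \eqref{chain} are equivalent to
\begin{equation}\label{chain2}
(x^{ij})^2=1,\qquad\bigl((jk)x^{ij}\bigr)^3=1,\qquad\bigl((ik)x^{ij}\bigr)^3=1,
\end{equation}
and for each pair of letters $x,y$, the relations \eqref{disjoint} are equivalent to
\begin{equation}\label{disjoint2}
[x^{ij},y^{kl}]=1,
\end{equation}
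the indices in each equation being distinct. If one of these four equations holds for a single choice of indices, it holds for every choice.
\end{prop}
\begin{proof}
Using \eqref{act} to collect the permutations, we find that the left hand sides in \eqref{chain2} are
$$x_{ji}x_{ij},\qquad x_{ki}x_{jk}x_{ij},\qquad x_{jk}x_{ki}x_{ij}.$$
The first equation thus says that $x_{ji}=x_{ij}^{-1}$, which is the content of \eqref{chain} when two indices coincide. Given this, the others say that $x_{jk}x_{ij}=x_{ik}$ and $x_{ij}x_{jk}=x_{ik}$. Similarly $x^{ij}y^{kl}=(ij)(kl)x_{ij}y_{kl}$ and $y^{kl}x^{ij}=(ij)(kl)y_{kl}x_{ij}$, which gives the second equivalence. For the last claim, conjugate by $S_n$.
\end{proof}

\section{Identification of $\CY{T}$}\label{mainsec}

We can now prove the main theorem of \cite{RTV}. The proof applies to every graph, including $K_4$.

\begin{thm}\label{main}
If $T$ is a connected graph with $n$ vertices and $\pi_1(T)$ has rank $t$, then $\CY{T}\cong S_n\ltimes A_{t,n}$. Under this isomorphism $K(T)$ corresponds to $A_{t,n}$.
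\end{thm}

Fix a spanning tree $T_0$. Take for $X$ the set of the $t$ remaining edges, and give each of them a direction. For an edge $u$ from $a$ to $b$, define $\hat u\in S_n\ltimes A_{t,n}$ by
$$\hat u=(ab)\ \text{ if $u\in T_0$},\qquad\hat u=u^{ab}=(ab)u_{ab}\ \text{ if $u\in X$}.$$
These elements generate $S_n\ltimes A_{t,n}$, by \eqref{act}, and $\hat u$ projects to $\phi(u)$. The theorem therefore follows from the next two propositions, whose maps are inverse to each other on generators.

\begin{prop}
There is a homomorphism $\Psi\colon S_n\ltimes A_{t,n}\to\CY{T}$ such that $\Psi(\hat u)=u$ for every edge $u$.
\end{prop}
\begin{proof}
We work in $\CY{T}$, and identify $\sg{T_0}$ with $S_n$ by Corollary \ref{tree}. Let $x\in X$ go from $a$ to $b$. By Proposition \ref{central} the conjugate $\s x\s^{-1}$ depends only on $\s a$ and $\s b$, so we may define
$$x^{\s a,\s b}=\s x\s^{-1}\qquad(\s\in S_n).$$
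Set $x_{ij}=(ij)x^{ij}$ for $i\neq j$, and $x_{ii}=1$. These elements satisfy \eqref{act}, and $x^{ab}=x$. It remains to verify \eqref{chain} and \eqref{disjoint}. By Proposition \ref{translate} and Remark \ref{oneletter}, we need one instance of each equation in \eqref{chain2}, and one instance of \eqref{disjoint2} for each $y\neq x$.

We have $x^2=1$. The tree has edges $(b,c)$ and $(a,d)$, necessarily with $c,d\notin\{a,b\}$, and \eqref{braid} gives $((bc)x)^3=((ad)x)^3=1$. This proves \eqref{chain2}.

If $y$ is disjoint from $x$, then $[x,y]=1$ is an instance of \eqref{disjoint2}. Otherwise let $e$ be an edge of $T_0$ at their common vertex. Then $eye=y^{kl}$, where $k,l$ are the other ends of $e$ and $y$ in some order. Since $k,l\notin\{a,b\}$, the relation $[x,eye]=1$ from \eqref{fork} is an instance of \eqref{disjoint2}.
\end{proof}

\begin{prop}
There is a homomorphism $\Phi\colon\CY{T}\to S_n\ltimes A_{t,n}$ such that $\Phi(u)=\hat u$ for every edge $u$.
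\end{prop}
\begin{proof}
We now work in $S_n\ltimes A_{t,n}$, where \eqref{act}--\eqref{disjoint2} hold. Say that the elements $(ij)$ and $x^{ij}$ have \emph{support} $\{i,j\}$. They are involutions, and two of them commute if their supports are disjoint. So the $\hat u$ satisfy \eqref{square} and \eqref{commute}.

The other relations concern edges at a single vertex $a$. Choose an edge $e\in T_0$ at $a$, and for every other edge $u$ at $a$ put $g_u=\hat e\hat u\hat e$. By \eqref{act}, the support of $g_u$ consists of the ends of $e$ and $u$ other than $a$. Using \eqref{chain2} for the first equation, we obtain
\begin{equation}\label{local}
(\hat e\hat u)^3=1,\qquad[\hat v,\hat e\hat u\hat e]=1\quad\text{for all edges $v\neq e,u$ at $a$.}
\end{equation}
Hence conjugation by $g_u$ interchanges $\hat e$ and $\hat u$, and fixes the other $\hat v$. Products of the $g_u$ therefore induce every permutation of the edges at $a$, so every instance of \eqref{braid} or \eqref{fork} at $a$ is conjugate to one of the equations \eqref{local}.
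\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Applications}\label{appl}

\subsection{The kernel $K(T)$}

The two theorems combine, as in \cite[\S7]{RTV}, to give a concrete description of $\CY{T}$.

\begin{cor}\label{kernel}
Let $T$, $n$ and $t$ be as in Theorem \ref{main}.

a. If $T\neq K_4$, then $\CY{T}\cong S_n\ltimes F_{t,n}$, where $S_n$ permutes the coordinates. In particular $K(T)$ embeds in $\pi_1(T)^n$.

b. $\CY{T}$ is virtually Abelian if $t\leq1$, and has a non-Abelian free subgroup if $t\geq2$.
\end{cor}
\begin{proof}
The graph has $n-1+t\leq\binom n2$ edges. So $t\leq1$ if $n\leq3$, and $t\leq2$ if $n=4$ and $T\neq K_4$. Thus $(t,n)$ is admissible unless $T=K_4$. As $\mu$ respects the action of $S_n$, Part a follows from Theorems \ref{embed} and \ref{main}.

If $t\leq1$, then $A_{t,n}$ is Abelian by Remark \ref{oneletter}. If $t\geq2$, the elements $x_{12}$ ($x\in X$) freely generate a free group, since the first coordinate of $\mu(x_{12})$ is $x$.
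\end{proof}

\subsection{The graph $K_4$}

By Theorem \ref{main}, $K(K_4)\cong A_{3,4}$. Let $X=\{x,y,z\}$, and consider the element
$$c=[x_{12},\,z_{13}y_{34}z_{31}].$$
It is trivial in $A_{3,n}$ for $n\geq5$, since $\mu(c)=1$. Whether this identity holds in $A_{3,4}$ was left open, in an equivalent form, at the end of \cite[\S6.2]{RTV}. We show that it fails, and that Corollary \ref{kernel}.a cannot be extended to $K_4$. Two standard facts are used. In a free group the centralizer of a nontrivial element is cyclic. The Baker--Campbell--Hausdorff formula turns a nilpotent Lie algebra $\mathfrak g$ over $\Q$ into a group $\exp\mathfrak g$.

\begin{prop}
The element $c\in A_{3,4}$ is nontrivial, but every homomorphism from $A_{3,4}$ to a free group sends it to $1$. Hence $K(K_4)$ embeds in no direct product of free groups.
\end{prop}
\begin{proof}
Consider first the images of the generators in a free group. If $x_{12}$ commutes with $z_{13}$, then $c=1$ by \eqref{disjoint}. If not, then $z_{34}$, which commutes with both, is trivial. In that case $z_{13}=z_{14}$ commutes with $y_{24}$ and $y_{32}$, hence with $y_{34}$, and $c=[x_{12},y_{34}]=1$.

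To see that $c\neq1$ in $A_{3,4}$, let $R=\Q^4$ with coordinatewise multiplication and standard basis $e_1,\dots,e_4$. Let $L\subset R$ consist of the vectors with coordinate sum zero, and let $U$ be the $\Q$-space with basis $X$. Define a bilinear form on $L\times R$ by
$$f(\alpha,r)=(\alpha_1-\alpha_2)(r_3-r_4)+(\alpha_3-\alpha_4)(r_1-r_2).$$
For $\alpha\in L$ we have $f(\alpha,\alpha^2)=(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)\sum\alpha_i=0$, so by polarization
\begin{equation}\label{jacobi}
f(\alpha,\beta\gamma)+f(\beta,\gamma\alpha)+f(\gamma,\alpha\beta)=0\qquad(\alpha,\beta,\gamma\in L).
\end{equation}
Let $\mathfrak g=(L\otimes U)\oplus(R\otimes\Lambda^2U)\oplus\Lambda^3U$, with the summands in degrees $1,2,3$. Define an alternating bracket by
$$[\alpha\otimes p,\beta\otimes q]=\alpha\beta\otimes(p\wedge q),\qquad[\alpha\otimes p,r\otimes\omega]=f(\alpha,r)\,p\wedge\omega,$$
brackets of total degree above $3$ being zero. The Jacobi identity needs checking only on three elements of degree $1$, where it is \eqref{jacobi}. So $\mathfrak g$ is a nilpotent Lie algebra.

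Two elements of the form $(e_i-e_j)\otimes w$, with $w\in X$, commute if they have the same letter or disjoint indices. Hence $w_{ij}\mapsto\exp((e_i-e_j)\otimes w)$ defines a homomorphism $A_{3,4}\to\exp\mathfrak g$. Let $\exp\xi$, $\exp\eta$, $\exp\zeta$ be the images of $x_{12}$, $y_{34}$, $z_{13}$. Then $[\zeta,\eta]=e_3\otimes(y\wedge z)$ commutes with $\zeta$, so $z_{13}y_{34}z_{31}$ maps to $\exp(\eta+[\zeta,\eta])$. Finally
$$[\xi,\eta+[\zeta,\eta]]=f(e_1-e_2,e_3)\,x\wedge y\wedge z=2\,x\wedge y\wedge z$$
is central, so $c$ maps to $\exp(2\,x\wedge y\wedge z)\neq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} M.~Amram, R.~Shwartz and M.~Teicher, \emph{Coxeter covers of the classical Coxeter groups}, arXiv:0803.3010.

\bibitem{ATV} M.~Amram, M.~Teicher and U.~Vishne, \emph{The Coxeter quotient of the fundamental group of a Galois cover of $\mathbb T\times\mathbb T$}, arXiv:math/0404459.

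\bibitem{ABILM} D.~Ascari, F.~Bertolotti, G.~Italiano, C.~Llosa Isenrich and M.~Migliorini, \emph{Dehn functions of subgroups of products of free groups. Part I: Uniform upper bounds}, arXiv:2406.19860.

\bibitem{CST} P.~J.~Cameron, J.~J.~Seidel and S.~V.~Tsaranov, \emph{Signed graphs, root lattices, and Coxeter groups}, J. Algebra \textbf{164} (1994), 173--209.

\bibitem{CV} N.~Cohen and U.~Vishne, \emph{Stabilizers in Coxeter groups with a transpositional action}, arXiv:2609.01309.

\bibitem{Curtis} R.~T.~Curtis, \emph{Symmetric Generation of Groups}, Cambridge University Press, 2007.

\bibitem{Lie} C.~Liedtke, \emph{Fundamental groups of Galois closures of generic projections}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2167--2188.

\bibitem{Mil} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Princeton University Press, 1971.

\bibitem{Moore} E.~H.~Moore, \emph{Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters}, Proc. London Math. Soc. \textbf{28} (1897), 357--366.

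\bibitem{Reh} U.~Rehmann, \emph{Zentrale Erweiterungen der speziellen linearen Gruppe eines Schiefk\"orpers}, J. Reine Angew. Math. \textbf{301} (1978), 77--104.

\bibitem{RTV} L.~Rowen, M.~Teicher and U.~Vishne, \emph{Coxeter covers of the symmetric groups}, J. Group Theory \textbf{8} (2005), 139--169. Statement numbers refer to arXiv:math/0405185.

\bibitem{Serg} V.~Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. \textbf{214} (1993), 477--490.

\bibitem{Sin} S.~Sinchuk, \emph{Parametrized symmetric groups and the second homology of a group}, arXiv:1705.10912.

\end{thebibliography}

\end{document}
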